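# A short proof of Neretin's integration theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neretin proved that an action of a graded Lie algebra by analytic vector fields on a compact manifold integrates to an action of a group $G^!_a$, generated by formal exponentials with factorially decaying coefficients. We give a short proof in which every group element acts as a flow. The key observation is that the logarithmic derivative along the dilation path preserves factorial decay, although the logarithm does not. The proof needs no embedding of the manifold, no coproduct and no Stein theory.

## 1. The theorem

Let $\mathfrak g=\bigoplus_{p\ge1}\mathfrak g_p$ be a graded real Lie algebra generated by $\mathfrak g_1$, and let $\omega_1,\dots,\omega_n$ be a basis of $\mathfrak g_1$. The motivating example is the Kohno algebra of infinitesimal braids. Let $U=\bigoplus_{p\ge0}U_p$ be the enveloping algebra, and put
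$$
\overline U=\prod_pU_p,\qquad \overline{\mathfrak g}=\prod_p\mathfrak g_p,\qquad \overline G=\exp\overline{\mathfrak g}\subset\overline U .
$$
We write $z_p$ for the component of degree $p$ of $z\in\overline U$.

For $u\in U_p$, let $\|u\|$ be the infimum of $\sum|c_w|$ over all expressions $u=\sum c_ww$ in words $w$ of length $p$ in the $\omega_j$. Clearly $\|uv\|\le\|u\|\,\|v\|$. Define
$$
U^!_a=\Bigl\{z\in\overline U:\ \sup_p\ p!\,a^{-p}\|z_p\|<\infty\Bigr\},
$$
and let $G^!_a$ be the group generated by $\overline G\cap U^!_a$.

Let $M$ be a compact real-analytic manifold and $\mathcal M$ a complexification of it. This means that $\mathcal M\supset M$ is a complex manifold, and each point of $M$ is the centre of a holomorphic chart in which $M$ is the set of real points.

Neretin takes a closed conjugation-invariant submanifold $\mathcal M\subset\mathbb C^N$ with $M=\mathcal M\cap\mathbb R^N$ compact. This is a special case: near a point of $M$, some of the standard coordinates form a chart on $\mathcal M$, and this chart commutes with conjugation.

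Let $\rho$ be a homomorphism from $\mathfrak g$ to the Lie algebra of holomorphic vector fields on $\mathcal M$ that are real on $M$. Extend it to a homomorphism from $U$ to differential operators, and put $\Omega_j=\rho(\omega_j)$.

**Theorem** (Neretin [N1, Theorem 6.1]). *For all sufficiently small $a>0$ the following hold.*

**(a)** *For $z\in U^!_a$ and $F$ holomorphic on $\mathcal M$, the series $\rho(z)F=\sum_p\rho(z_p)F$ converges uniformly on a neighbourhood of $M$ in $\mathcal M$.*

**(b)** *For $z\in\overline G\cap U^!_a$ there is an analytic diffeomorphism $Q_z$ of $M$ such that $\rho(z)F=F\circ Q_z$ on $M$ for all such $F$.*

**(c)** *Write $z\in G^!_a$ as $z=z^{(1)}\cdots z^{(k)}$ with $z^{(i)}\in\overline G\cap U^!_a$. Then $Q_z:=Q_{z^{(k)}}\circ\dots\circ Q_{z^{(1)}}$ depends only on $z$. This defines a right action of $G^!_a$ on $M$ by analytic diffeomorphisms.*

**(d)** *Let $\mu:[0,T]\to\mathfrak g_1$ be continuous, and let $E$ solve $E'=E\mu$, $E(0)=1$, in $\overline U$. Let $R_t$ be the flow of $\rho(\mu(t))$ on $M$. If $E(T)=1$, then $R_T=\mathrm{id}$.*

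In (d), the flow is characterised by $R_0=\mathrm{id}$ and $\mathcal R^{-1}\mathcal R'=\rho(\mu)$, where $\mathcal R(t)F=F\circ R_t$.

## 2. Previous work and what is new

The only earlier proof I know is Neretin's. It proceeds as follows.

1. It bounds $p$-fold derivatives by a $p$-dimensional Cauchy integral.
2. It proves $\rho(u)\rho(v)=\rho(uv)$ for small $u,v$ by rearranging series.
3. It uses the coproduct to show that $\rho(z)$ is multiplicative on functions.
4. It constructs $Q_z$ from the theorem that characters of the function algebra of a Stein manifold are point evaluations.
5. It checks that $Q_z$ is holomorphic, is invertible and preserves $M$.
6. It passes from small elements to arbitrary products by analytic continuation in a dilation parameter.
7. It deduces (d) from (c), using a separate approximation argument which places ordered exponentials in $G^!_a$ [N1, Proposition 5.3].

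The new step here is Lemma 2: *every element of $G^!_a$ is the ordered exponential of a path in $\overline{\mathfrak g}$ on which $\rho$ converges.* Its proof is one binomial estimate. We can therefore define $Q_z$ as a flow, so it is a diffeomorphism of $M$ by construction, and the group law is concatenation of paths. Steps 2–5 and 7 disappear, and (b), (c) and (d) all follow from a single Taylor formula.

The remaining ingredients are known, and are proved below.

* Lemma 1 is the classical Cauchy estimate on shrinking domains; see, for example, [BLM1, BLM2].
* The Taylor formula of Lemma 3 is the Chen–Fliess, or chronological, expansion [C, F, AG].
* Analytic continuation in the dilation parameter is Neretin's idea from step 6. He also uses dilation paths in [N2], to contract related groups.
* Algebraically, the logarithmic derivative in Lemma 2 is the Dynkin operator; see [EGP, MP].

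Apart from Cauchy's inequality and the identity theorem, we use only two textbook facts about ordinary differential equations (see [CL, Chapter 1]).

* On a compact manifold, the flow of a time-dependent vector field exists on the whole time interval.
* Suppose that a locally bounded vector field is piecewise continuous in time and holomorphic in the point and in a parameter. Then its solutions on $[0,T]$ exist for an open set of initial points and parameters, are jointly continuous, and depend holomorphically on these data.

## 3. Proof

### The estimate

Choose finitely many charts $(\xi_1,\dots,\xi_d)$ as in §1, scaled so that each is defined near the closed polydisc of radius $2$, whose open unit polydiscs cover $M$. Let $V$ be the union of these unit polydiscs. In any of the charts, write $|F|_r$ for the supremum of $|F|$ on the polydisc of radius $r$.

**Lemma 1.** *There is $c>0$ such that, in each chart, for all $u\in U_p$ and all holomorphic $F$,*
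$$
|\rho(u)F|_1\le c^p\,p!\,\|u\|\,|F|_2 .
$$

*Proof.* Write $\Omega_j=\sum_k\alpha_{jk}\,\partial/\partial\xi_k$, and let $K>0$ bound $\sum_k|\alpha_{jk}|_2$ for all $j$ and all charts. Cauchy's inequality gives $|\Omega_jF|_{r-h}\le (K/h)\,|F|_r$ for $0<h<r\le2$. Applying this $p$ times with $h=1/p$, we get
$$
|\Omega_{j_1}\cdots\Omega_{j_p}F|_1\le(Kp)^p|F|_2\le(eK)^p\,p!\,|F|_2 .
$$
Sum over words and take $c=eK$. ∎

From now on fix any $a<1/(2c)$.

### Every group element is the endpoint of a path

Call a path $\gamma:[0,T]\to\overline{\mathfrak g}$ *admissible* if its components are piecewise continuous, with a common finite set of jumps, and there are constants $C$ and $0<b<1/c$ with
$$
\|\gamma_p(t)\|\le C\,b^p/p!\qquad\text{for all }p,t .
$$
The equation $E'=E\gamma$, $E(0)=1$, has a unique solution in $\overline U$, given by
$$
E_0=1,\qquad E_p(t)=\sum_{q=1}^p\int_0^tE_{p-q}(r)\,\gamma_q(r)\,dr. \tag{1}
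$$
Call $E(T)$ the *endpoint* of $\gamma$, and let $H$ be the set of endpoints of admissible paths. Concatenating paths multiplies their endpoints. The reversed path $-\gamma(T-t)$ has solution $E(T)^{-1}E(T-t)$, and so has endpoint $E(T)^{-1}$. Hence $H$ is a group.

**Lemma 2.** $G^!_a\subset H$.

*Proof.* It suffices to treat a generator $z=e^x$, where $x\in\overline{\mathfrak g}$ and $\|z_p\|\le Ca^p/p!$. For $0\le t\le1$ put
$$
x(t)=\sum_pt^px_p,\qquad z(t)=e^{x(t)}=\sum_pt^pz_p,\qquad \gamma(t)=z(t)^{-1}z'(t).
$$
Since $z(0)=1$ and $z(1)=z$, the endpoint of $\gamma$ is $z$. The usual formula for the derivative of an exponential gives
$$
\gamma(t)=\int_0^1e^{-\theta\,\mathrm{ad}\,x(t)}\,x'(t)\,d\theta\ \in\ \overline{\mathfrak g}.
$$

Let $\sigma$ be the anti-automorphism of $\overline U$ that acts as $-1$ on $\mathfrak g$. It reverses words up to sign, so it preserves the norm on each $U_p$. It also sends $z(t)$ to $e^{-x(t)}=z(t)^{-1}$. Therefore
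$$
\|\gamma_p(t)\|=\Bigl\|t^{p-1}\sum_{q=1}^pq\,\sigma(z_{p-q})\,z_q\Bigr\|
\le C^2p\sum_{q=0}^p\frac{a^p}{(p-q)!\,q!}=C^2p\,\frac{(2a)^p}{p!}.
$$
So $\gamma$ is admissible, with any $b\in(2a,1/c)$. ∎

### The flow of a path depends only on its endpoint

Let $\gamma$ be admissible, and consider the time-dependent vector field
$$
X^s_t=\sum_{p\ge1}s^p\rho(\gamma_p(t)).
$$
By Lemma 1 applied to the coordinate functions, the coefficients of $\rho(\gamma_p(t))$ are at most $2C(bc)^p$ on each unit polydisc. So the series converges on $V$ for $|s|<1/(bc)$. Its sum is locally bounded, piecewise continuous in $t$, and holomorphic in $s$ and the point. Note that $1/(bc)>1$.

For real $s$ in this disc, $X^s_t$ is tangent to the compact manifold $M$. Its flow $\Phi^s_t$ on $M$ thus exists for $0\le t\le T$, consists of analytic diffeomorphisms, and is analytic in $s$.

**Lemma 3.** *Let $m\in M$ and let $F$ be holomorphic near $m$. Then for small $s$ and all $t\in[0,T]$,*
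$$
F(\Phi^s_t(m))=\sum_{p\ge0}s^p\,\bigl(\rho(E_p(t))F\bigr)(m). \tag{2}
$$
*Consequently $\Phi^1_T$ depends only on the endpoint $E(T)$.*

*Proof.* Since $X^0_t=0$, for small complex $s$ the trajectory $\Phi^s_t(m)$ exists and stays near $m$. Let $L_p(t)F$ be the coefficient of $s^p$ in $F(\Phi^s_t(m))$, so that $L_0(t)F=F(m)$. By the definition of a flow,
$$
F(\Phi^s_t(m))=F(m)+\sum_{q\ge1}s^q\int_0^t\bigl(\rho(\gamma_q(r))F\bigr)(\Phi^s_r(m))\,dr .
$$
The convergence is uniform for small complex $s$, so we may compare coefficients:
$$
L_p(t)F=\sum_{q=1}^p\int_0^tL_{p-q}(r)\bigl(\rho(\gamma_q(r))F\bigr)\,dr\qquad(p\ge1).
$$
This is the recursion (1). Induction on $p$, for all $F$ at once, gives $L_p(t)F=(\rho(E_p(t))F)(m)$, which proves (2).

Now take two admissible paths with the same endpoint. By (2), applied to local coordinates, their curves $s\mapsto\Phi^s_T(m)$ agree near $s=0$. Both curves are analytic on an interval containing $[0,1]$, so they agree at $s=1$. ∎

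### Proof of the theorem

For $z\in H$, choose an admissible path with endpoint $z$ and define
$$
Q_z=\Phi^1_T .
$$
By Lemma 3 this analytic diffeomorphism of $M$ does not depend on the choice. The zero path gives $Q_1=\mathrm{id}$.

**(a)** By Lemma 1, $|\rho(z_p)F|\le\mathrm{const}\cdot(ac)^p$ on $V$, and $ac<1/2$.

**(b)** By Lemma 2, $z\in H$. The function $s\mapsto F(\Phi^s_T(m))$ is analytic on $[0,1]$. By (2) it equals $\sum_ps^p(\rho(z_p)F)(m)$ near $0$. By the bound in (a), this series converges for $|s|<2$. So the equality persists at $s=1$.

**(c)** Concatenating paths multiplies endpoints and composes flows. Hence $Q_{zu}=Q_u\circ Q_z$ for all $z,u\in H$, and $G^!_a\subset H$ by Lemma 2.

**(d)** The path $\mu$ is admissible, so $R_T=Q_{E(T)}=Q_1=\mathrm{id}$. ∎

## 4. By-products

Nothing in this section is needed for the theorem.

**A larger group acts.** The proof gives an action of all of $H$. Taking constant paths, we see that $H$ contains $e^x$ for every $x\in\mathfrak g$, and that $Q_{e^x}$ is the time-one flow of $\rho(x)$. Thus the action integrates the whole Lie algebra. By contrast, for a free Lie algebra $e^{[\omega_1,\omega_2]}$ lies in no $G^!_a$ [N1, §5.1].

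**Invariant structures are preserved.** Each $Q_z$ is isotopic to the identity. The series for $X^1_t$ converges on $M$ with all derivatives. So a tensor field annihilated by the Lie derivatives along all $\Omega_j$ is preserved by every $Q_z$. In particular, Hamiltonian actions of the Kohno algebra integrate to actions by symplectomorphisms.

**The restriction to small $a$ is necessary.** Put $G^!=\bigcup_a(\overline G\cap U^!_a)$. Neretin asks in a footnote to [N1, §5.2] whether $G^!_a=G^!$, which would make the whole group $G^!$ act. For the real groups considered here, Lemma 3 shows that the answer is negative in general.

**Proposition.** *There are $\mathfrak g$ and $\rho$ such that the series in (a) diverges for some $z\in G^!$ and some $F$. For this $\mathfrak g$, we have $G^!_a\ne G^!$ for every $a>0$.*

*Proof.* Let $\mathfrak g$ have basis $h,v_0,v_1,\dots$, with
$$
\deg h=1,\qquad \deg v_k=k+1,\qquad [h,v_k]=v_{k+1},\qquad [v_k,v_l]=0 .
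$$
Put $z=\exp\bigl(2\cos(\mathrm{ad}\,h)\,v_0\bigr)\in\overline G$. Since the $v_k$ commute, in the complexification of $\overline U$ we have
$$
z=\exp\bigl(e^{i\,\mathrm{ad}\,h}v_0\bigr)\exp\bigl(e^{-i\,\mathrm{ad}\,h}v_0\bigr)=e^{ih}e^{v_0}e^{-2ih}e^{v_0}e^{ih}.
$$
Expanding in words and taking real parts of the coefficients gives $\|z_p\|\le6^p/p!$. So $z\in G^!$.

Let $M=(\mathbb R/2\pi\mathbb Z)^2$, with coordinates $x,y$, and let $\mathcal M$ be a thin neighbourhood of $M$ in $(\mathbb C/2\pi\mathbb Z)^2$. Define
$$
\rho(h)=\partial_x,\qquad \rho(v_k)=\varphi^{(k)}(x)\,\partial_y,\qquad \varphi(x)=\bigl(\tfrac32-\cos x\bigr)^{-1}.
$$
Take $F=e^{iy}$. Since $\varphi$ is even, we have the identity of power series
$$
\sum_ps^p\bigl(\rho(z_p)F\bigr)(0,0)=\exp\bigl(2is\,\varphi(is)\bigr)=\exp\frac{2is}{\frac32-\cosh s}.
$$
The right side has an essential singularity in $(0,1)$, because $\cosh1>\frac32$. So the series diverges at $s=1$.

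If $z$ belonged to $H$, Lemma 3 would continue this function analytically along $[0,1]$. Hence $z\notin H$, and by Lemma 2, $G^!_a\neq G^!$ for small $a$. For $\lambda>0$, the automorphism $u\mapsto\sum_p\lambda^pu_p$ preserves $G^!$ and maps $G^!_a$ onto $G^!_{\lambda a}$. So $G^!_a\ne G^!$ for every $a$. ∎

This example does not decide whether $G^!_a=G^!$ for the Kohno algebra itself.
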